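\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mP}{\mathcal P}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\ol}{\overline}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
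\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\pt}{pt}

\title{Hilbert's Fifth Problem for Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a unitary tensor category with a finite-dimensional space of simple objects and piecewise continuous $6j$-symbols has an identity component, which is the orbifold of a Lie 2-group by a finite subgroup. A parallel result holds for tensor categories with a Haar measure. In the compact case, the other components are accounted for by a fusion category. Examples include the orbifolds of categorical tori.
\end{abstract}

\section{Introduction}
In this paper, a {\em tensor category} is a rigid $C^*$-tensor category with simple unit, closed under finite direct sums and subobjects. It is a {\em fusion category} if it has finitely many isomorphism classes of simple objects. Tensor categories describe the symmetries of two-dimensional quantum field theories, and their simple objects often come in continuous families. The first examples are the linearizations of Lie 2-groups
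\begin{equation}\label{eq:extension}
 1\longrightarrow \pt\mmod U(1)\longrightarrow\mG\longrightarrow G\longrightarrow 1,
\end{equation}
such as the string 2-groups \cite{SP} and the categorical tori \cite{FHLT,Ganter}. Here every simple object is invertible. Gauging a finite subgroup of $G$ produces an {\em orbifold}, whose simple objects are in general not invertible. Such orbifolds occur in conformal field theory \cite{TW}, and the extraspecial categorical groups of Ganter \cite[Section~6]{Ganter} consist of the invertible objects in an orbifold of a categorical torus. Frameworks for continuous families of simple objects, with further examples, are due to Weis \cite{Weis} and Mar\'in-Salvador \cite{MS}. Since fusion categories go far beyond finite groups, one might expect their continuous relatives to go far beyond Lie groups. Delmastro, Sharon and Zheng \cite[Section~1.2]{DSZ} ask whether there are {\em intrinsic} continuous non-invertible symmetries, which no gauging can make invertible.

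We show that there are none in finite dimensions. If the simple objects of a tensor category $\mC$ form a finite-dimensional space, and the fusion rules and associators are piecewise continuous, then $\mC$ is a finite group orbifold of a category in which a Lie 2-group acts on the simple objects with countably many orbits. Further, $\mC$ has an identity component, and the possible identity components are classified by Lie 2-groups with a finite subgroup (Theorem~\ref{thm:main}). For categories of invertible objects, this amounts to the solution of Hilbert's fifth problem by Gleason, Montgomery and Zippin \cite{MZ}, which we use. Our task is to find a group in a category that may have hardly any invertible objects. The same argument extends the Mackey--Weil theorem to tensor categories with a Haar measure (Theorem~\ref{thm:haar}). In Section~\ref{sec:compact}, we show that in the compact case everything else comes from a fusion category. Unitarity and rigidity are used throughout, so we say nothing about categories in which a product of simple objects is a direct integral, as is allowed in \cite{MS}. The bound on the dimension of the space of simple objects cannot be dropped (see Section~\ref{sec:free}).

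\section{Constructions of finite-dimensional tensor categories}\label{sec:cons}
We write $\Irr(\mC)$ for a set of representatives of the simple objects of $\mC$, and $\ol X$ for the dual of $X$. Tensor products are denoted by juxtaposition, and $X\subset Y$ means that $X$ is isomorphic to a summand of $Y$. For a set $E$ of simple objects, $V\cdot E\cdot W$ is the set of simple summands of the objects $VXW$ with $X\in E$. Tensor subcategories are full and closed under duals, sums and summands. A tensor subcategory $\mP$ partitions $\Irr(\mC)$ into {\em cosets} $\Irr(\mP)\cdot X$, with $X$ and $X'$ in the same coset if and only if $X'\ol X$ has a non-zero summand in $\mP$. The number of cosets is the {\em index} of $\mP$. Finite sets count as countable.

We work in two settings at once.
\begin{Definition}
In the {\em topological setting}, a {\em space} is a $\sigma$-compact metrizable space, and a map is {\em regular} if its domain is a countable union of compact sets on each of which it is continuous. Equivalently, its graph is $\sigma$-compact. In the {\em measurable setting}, a {\em space} is a standard Borel space, and {\em regular} means Borel. A subset is regular if its indicator function is.
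\end{Definition}

In both settings, regular maps are Borel, they are closed under composition and under definition by countably many regular cases, and they include the semialgebraic maps. Every space has a regular total order, namely the lexicographic order for an embedding into $[0,1]^{\mathbb N}$. If a regular subset of $S\times S'$ has finite fibres over $S$, and their cardinality is a regular function, then listing the fibre in increasing order is a regular map $S\to\coprod_m(S')^m$, as one sees from its graph.

We will use three standard facts from descriptive set theory \cite{Kechris}. Images of Borel sets under countable-to-one Borel maps are Borel. A Borel subgroup of a Lie group is open if it has positive measure, and in particular if it has countable index. Borel homomorphisms of Lie groups are continuous. Our Lie groups are second countable.

\begin{Definition}\label{def:main}
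A tensor category $\mC$ is {\em regular} if $\Irr(\mC)$ is a space and we are given unitary decompositions
\[
 XY\cong Z_1\oplus\dots\oplus Z_m,\qquad X,Y,Z_i\in\Irr(\mC),
\]
equal to the unit isomorphisms when $X$ or $Y$ is $1$, such that the list $(Z_1,\dots,Z_m)$ is a regular function of $(X,Y)$, and the matrix of the associator $(XY)Z\to X(YZ)$ is a regular function of $(X,Y,Z)$.
\begin{enumerate}\itemsep=0pt
\item[(i)] In the topological setting, we call $\mC$ {\em $n$-dimensional} if $\Irr(\mC)$ is a countable union of compact sets that embed in $\RR^n$, and contains an {\em $n$-cell}, i.e., a homeomorphic copy of $[0,1]^n$.
\item[(ii)] In the measurable setting, a {\em Haar measure} is a non-zero $\sigma$-finite measure on $\Irr(\mC)$ such that $X\cdot E$ is null for every object $X$ and every null set $E$.
\end{enumerate}
\end{Definition}

The map $X\mapsto\ol X$ is then regular, since its graph is given by the condition $1\subset XY$. The condition on $\Irr(\mC)$ in (i) holds for $n$-manifolds and $n$-orbifolds. Spaces of simple objects are often not Hausdorff, and in that case one passes to the disjoint union of their strata. We do not assume a bound on the number $m$ of summands.

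\begin{Construction}\label{cons:group}
The extensions \eqref{eq:extension} are classified by the Lie group cohomology $H^3(G;U(1))$ \cite{SP}, which agrees with the cohomology defined by Borel cochains \cite{AM,WW}. Choosing piecewise continuous sections in a local presentation of $\mG$, we obtain a regular 3-cocycle $\omega$. Let $\Hilb_\mG$ be the category of finite-dimensional $G$-graded Hilbert spaces with associator $\omega$. It is a tensor category of dimension $\dim G$.
\end{Construction}

\begin{Construction}\label{cons:bimod}
A {\em Q-system} in $\mC$ is a special $C^*$-Frobenius algebra $A$. We only consider those that are simple as bimodules over themselves. This includes the {\em connected} ones, for which $\Hom(1,A)=\CC$. Let $\mC(A,B)$ be the category of unitary $A$-$B$-bimodules, and $\Irr(A,B)$ its set of simple objects. So, $\mC(1,1)=\mC$. One says that $\mC(A,A)$ is obtained from $\mC$ by {\em gauging} $A$. For bimodules, juxtaposition stands for the relative tensor product.
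\end{Construction}

We recall the properties of this construction from \cite{BKLR,CHJP,LR} and, for the last one, \cite{IK}.
\begin{enumerate}\itemsep=0pt
\item[(Q1)] The categories $\mC(A,B)$ are non-zero and semisimple, and they form a 2-category with duals. So, Frobenius reciprocity holds. There is an additive and multiplicative dimension $d$, with $d(\ol V)=d(V)\geq1$ for $V\neq0$, and $d(V)=1$ if and only if $V$ is invertible.
\item[(Q2)] If $U\in\mC(A,B)$ is simple, then $U\ol U$ is a connected Q-system in $\mC(A,A)$, and $W\mapsto UW\ol U$ identifies $\mC(B,B)$ with the $U\ol U$-bimodules in $\mC(A,A)$. Every connected Q-system $Q$ in $\mC(A,A)$ is of the form $U_Q\ol U_Q$, and $U_Q$ is unique up to multiplication on the right by an invertible bimodule. Every unitary left $Q$-module is of the form $U_QV'$.
\item[(Q3)] Up to unitary isomorphism, an object of a tensor category carries only finitely many structures of a connected Q-system.
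\end{enumerate}
The reason for (Q3) is that a separable algebra has no infinitesimal deformations. So, its orbit is Zariski open in the variety of associative multiplications on the object, and there are finitely many such orbits. Isomorphic connected Q-systems are unitarily isomorphic by polar decomposition.

\begin{Construction}\label{cons:orbifold}
Let $H$ be a finite group of invertible objects in a tensor category $\mD$, together with a {\em splitting}, i.e., a trivialization of the associator over $H$. Splittings amount to Q-system structures on $B=\bigoplus_{h\in H}h$ \cite{Ostrik}. The {\em orbifold} of $\mD$ by $H$ is $\mD(B,B)$. The orbifold of $\Hilb_\mG$ is denoted $\mC(\mG,H)$, the splitting being understood. We call the pair $(\mG,H)$ {\em reduced} if $H$ meets every component of $G$ and acts faithfully on the Lie algebra $\mathfrak g$.
\end{Construction}

Explicitly, let $Y$ be $B$, viewed as a $1$-$B$-bimodule, so that $Y\ol Y=B$. Every simple object of $\mC(\mG,H)$ is a summand of one of the objects $[g]=\ol YgY$, $g\in G$, and we have
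\begin{equation}\label{eq:orbifold}
\begin{gathered}
 {}[g][g']\cong\bigoplus_{h\in H}[ghg'],\qquad \ol{[g]}\cong[g^{-1}],\\
 \dim\Hom([g],[g'])=\#\{(h,h')\in H\times H\mid hg=g'h'\}.
\end{gathered}
\end{equation}
For finite $G$, these are the {\em group-theoretical} fusion categories of \cite{ENO,Ostrik}.

\begin{Proposition}\label{prop:regular}
Let $\mC$ be regular.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] The sets $\Irr(A,B)$ can be made into spaces such that the products of simple bimodules have regular decompositions with regular associators.
\item[$(ii)$] In the topological setting, for fixed bimodules $V$ and $W$, the relation $Z\subset VXW$ between simple bimodules $X$ and $Z$ is a countable union of graphs of homeomorphisms between compact sets.
\item[$(iii)$] If $\mC$ is $n$-dimensional, then so is $\mC(A,A)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Represent the objects of $\mC$ by finite lists in $\Irr(\mC)$ and the arrows by matrices. Then all the operations of $\mC$ are regular. A bimodule is an increasing list $X$ with two matrices $AX\to X$ and $XB\to X$, subject to polynomial equations with regular coefficients. A relative tensor product is the image of a projection that depends regularly on the factors. So, the bimodule maps between such products are the solutions of a linear system with regular coefficients. The dimension of the solution space of a linear system, and an orthonormal basis for it, can be given by semialgebraic functions of the coefficients. In particular, the simple bimodules form a regular set.

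Two simple bimodules are isomorphic if and only if they have the same list $X$ and their pairs of matrices lie in one orbit of the unitary group of $X$. This linear action of a compact group depends only on discrete data, namely the coincidences in $X$ and the lengths of the lists involved. Being the lexicographically least point of one's orbit is a semialgebraic condition. So, we obtain a regular set of representatives $\Irr(A,B)$. The relation $Z\subset XX'$ is regular, and so is the number of such $Z$, which is the dimension of the centre of $\End(XX')$. Hence we can list these $Z$ and choose orthonormal bases of $\Hom(Z,XX')$ regularly. The associators are obtained by composing these bases with the associators of $\mC$. This proves (i).

By (i), the relation in (ii) is a countable union of compact sets on which the projection to $X$ is injective. It is equivalent to $X\subset\ol VZ\ol W$, so the same holds for the projection to $Z$. Intersecting the two covers proves (ii).

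Passing from a bimodule to its underlying object is multiplication by fixed bimodules on both sides. By (ii), each of $\Irr(A,A)$ and $\Irr(\mC)$ is therefore a countable union of compact sets that embed in the other. If countably many compact sets cover an $n$-cell, one of them contains an $n$-cell, by Baire's theorem. This proves (iii).
\end{proof}

\section{The example of the circle}\label{sec:circle}
Let $\mU(1)_k$ be the $k^{\rm th}$ categorical extension of $U(1)=\RR/\ZZ$, with its action of $H=\{\pm1\}$ \cite[Sections~3 and~6]{Ganter}. The orbifold $\mC(\mU(1)_k\rtimes H,H)$ has the following simple objects:
\begin{enumerate}\itemsep=0pt
\item[(i)] the objects $[\theta]\cong[-\theta]$ for $0<\theta<\frac12$, with $d([\theta])=2$,
\item[(ii)] two invertible summands of $[0]$ and two invertible summands of $[\frac12]$.
\end{enumerate}
Its fusion rule
\[
 [\theta][\theta']\cong[\theta+\theta']\oplus[\theta-\theta']
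\]
is that of the {\em cosine symmetry} \cite{DSZ,TW}. Although there are only four invertible objects, the circle can be recovered. In
\[
 [\theta]\ol{[\theta]}\cong[0]\oplus[2\theta],
\]
the second summand moves with $\theta$, while the first does not. The stationary summand $[0]$ is a Q-system, and gauging it gives back $\mU(1)_k\rtimes H$. Our proof of the classification looks for such stationary summands in an arbitrary category.

\section{The classification}\label{sec:classification}
We call a subcategory {\em Borel} if its simple objects form a Borel set.

\begin{Theorem}\label{thm:main}
Let $\mC$ be an $n$-dimensional tensor category.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] There is an $n$-dimensional tensor category $\mD$ whose invertible objects form an $n$-dimensional Lie $2$-group, with countably many orbits on $\Irr(\mD)$, such that $\mC$ is equivalent to the orbifold of $\mD$ by a finite group $H$.
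\item[$(ii)$] There is a smallest Borel tensor subcategory $\mC^0$ of countable index in $\mC$, the {\em identity component}. We have
\[
 \mC^0\simeq\mC(\mG,H)
\]
for a reduced pair $(\mG,H)$ with $\dim G=n$.
\item[$(iii)$] Every reduced pair occurs, and the pair can be recovered, up to equivalence, from the regular category $\mC^0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:haar}
Let $\mC$ be a tensor category with a Haar measure. Then $\mC$ is equivalent to the orbifold, by a finite group $H$, of a tensor category $\mD$ whose invertible objects form a second countable locally compact group $G$, with Borel associator $\omega$ and with countably many orbits on $\Irr(\mD)$. The orbifold of $(G,\omega)$ by $H$ is a subcategory of countable index in $\mC$.
\end{Theorem}

For the rest of this section, $\mC$ is as in one of the two theorems.

\subsection{Small sets}
In the topological setting, a subset of $\Irr(\mC)$ is {\em small} if it is covered by countably many compact sets, none of which contains an $n$-cell. In the measurable setting, small means null. A subset of $\Irr(A,B)$ is small if the simple summands of the underlying objects form a small subset of $\Irr(\mC)$. In the topological setting, Proposition~\ref{prop:regular}(ii) shows that this is again equivalent to being covered by countably many compact sets without $n$-cells.

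\begin{Lemma}\label{lem:small}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] Countable unions of small sets are small, and $\Irr(A,B)$ is not small.
\item[$(ii)$] If $E$ is small, then so are $\ol E$ and $V\cdot E\cdot W$.
\item[$(iii)$] A family of non-small Borel subsets of $\Irr(A,B)$ is countable, provided that every point lies in only finitely many of its members.
\end{enumerate}
\end{Lemma}
\begin{proof}
A simple object $X$ of $\mC$ occurs in a finite and non-zero number of simple $A$-$B$-bimodules, namely the summands of the free bimodule on $X$. A relative tensor product is a summand of the tensor product in $\mC$. So, we may assume that all the Q-systems are equal to $1$.

In the topological setting, (i) is Baire's theorem. Claim (ii) follows from Proposition~\ref{prop:regular}(ii) and the fact that duality is a regular bijection. By invariance of domain, a subset of one of the compact pieces $K_j\subset\RR^n$ of $\Irr(\mC)$ is small if and only if it is meagre in $\RR^n$. So, a non-small Borel set is comeagre in a rational ball inside some $K_j$. In an uncountable family, infinitely many members share the same ball, and any sequence of these has a common point. This proves (iii).

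In the measurable setting, we may take the measure to be finite, and (i) is clear. An uncountable family of non-null sets contains a sequence of members with measure bounded below, and some point lies in infinitely many of these. This proves (iii). For (ii), let $E$ be a Borel null set, and consider the set of pairs $(X,Z)$ such that $\ol XZ$ has a summand in $E$. Its fibre over $X$ is the null set $X\cdot E$, and its fibre over $Z$ is $Z\cdot\ol E$. By Fubini's theorem, $Z\cdot\ol E$ is null for some $Z$. Hence so is $\ol E\subset\ol Z\cdot(Z\cdot\ol E)$. Invariance under right multiplication follows by taking duals.
\end{proof}

We say {\em almost all} for all outside a small set.

\subsection{Invertible bimodules}
If $\mP$ is a tensor subcategory, the {\em $\mP$-part} of an object is its largest summand in $\mP$.

\begin{Lemma}\label{lem:factor}
Let $V\in\mC(A,B)$ be simple, and let $\mP\subset\mC(A,A)$ be a tensor subcategory. Then the $\mP$-part $Q$ of $V\ol V$ is a connected Q-system, and $V\cong U_QV'$ for a simple bimodule $V'$.
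\end{Lemma}
\begin{proof}
This is the construction of an intermediate subfactor, as in \cite{BKLR}. Write $V\ol V=Q\oplus Q'$. Then $QQ$ lies in $\mP$. By Frobenius reciprocity, $QQ'$ and $Q'Q$ have $\mP$-part zero. So, $Q$ is a unital subalgebra, and the orthogonal projection onto $Q$ is a map of $Q$-bimodules. The adjoint of the multiplication of $Q$ is the adjoint of the multiplication of $V\ol V$, followed by two such projections. Hence it is a map of $Q$-bimodules, which is the Frobenius condition. Being connected, $Q$ is special. In the same way, the action of $V\ol V$ on $V$ restricts to a unitary action of $Q$. Now apply (Q2). Since $V$ is simple, so is $V'$.
\end{proof}

Let $G_A\subset\Irr(A,A)$ be the group of invertible bimodules. It is a regular subset, and its multiplication and associator are regular.

\begin{Proposition}\label{prop:invertible}
There is a Q-system $A$ such that $G_A$ is not small. For any such $A$, the group $G_A$ has countably many left orbits and countably many right orbits on $\Irr(A,A)$.
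\end{Proposition}
\begin{proof}
Call $Z\in\Irr(A,A)$ {\em stationary} if the Borel set
\[
 \{V\in\Irr(A,1)\mid Z\subset V\ol V\}
\]
is not small. By Lemma~\ref{lem:small}(iii), there are countably many stationary objects. So, the tensor subcategory $\mP_A$ that they generate has countably many simple objects and, by (Q3), countably many connected Q-systems.

Let $\delta\geq1$ be the infimum of the numbers $r$ such that
\[
 E_r(A,B)=\{X\in\Irr(A,B)\mid d(X)\leq r\}
\]
is not small for some $A$ and $B$. It is finite by Lemma~\ref{lem:small}(i). Fix $r<\sqrt2\,\delta$ and $A$, $B$ such that $E=E_r(A,B)$ is not small.

Suppose that $X\in E$ and that the $\mP_A$-part $Q$ of $X\ol X$ is larger than the unit. Then $d(U_Q)^2=d(Q)\geq2$, and Lemma~\ref{lem:factor} gives
\[
 X\cong U_QX',\qquad d(X')\leq r/\sqrt2<\delta.
\]
For each of the countably many $Q$, the possible $X'$ form a small set, by the definition of $\delta$. Hence these $X$ form a small set. The same argument applies to $\ol X$. So, for almost all $X\in E$, neither $X\ol X$ nor $\ol XX$ has a stationary summand other than the unit.

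Fix such an $X$. Each of the finitely many non-unit simple summands of $\ol XX$ occurs in $V\ol V$ only for a small set of $V\in\Irr(B,1)$. Since
\[
 \End(XV)\cong\Hom(\ol XX,V\ol V),
\]
it follows that $XV$ is simple for almost all $V$. Likewise, $\ol XW$ is simple for all $W\in\Irr(A,1)$ outside a small set $N$. Choose $V$ outside the small set $\ol X\cdot N$ such that $XV$ is simple. Then $XV\notin N$, so that $\ol XXV$ is simple. As it contains $V$, we have $d(X)=1$.

Thus almost all elements of $E$ are invertible. If $X$ is one of them, they all lie in $G_A\cdot X$, so $G_A$ is not small. Finally, if $G_A$ is not small and $Z\in\Irr(A,A)$, then the Borel set $G_A\cdot Z$ is not small, because $G_A\subset(G_A\cdot Z)\cdot\ol Z$. By Lemma~\ref{lem:small}(iii), there are countably many such orbits. Duality exchanges left and right orbits.
\end{proof}

\begin{Remark}
Obtaining a group from generic multivalued products is a theme of model theory, in the tradition of Weil's group chunks and Hrushovski's group configuration; see \cite{BTW} for polygroups. The extremal choice of $A$ and $B$ is similar in spirit to the treatment of uniformly commensurable subgroups in \cite{BL}.
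\end{Remark}

\subsection{The finite group}
So far, we know nothing about the Q-system $A$. We now modify it so that returning to $\mC$ is the gauging of a finite group.

\begin{Lemma}\label{lem:degree}
Let $\mD$ be a tensor category whose group $G$ of invertible objects has countably many left and right orbits on $\Irr(\mD)$. There are a group $\Gamma$ and a map $\deg\colon\Irr(\mD)\to\Gamma$ such that
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\deg Z=\deg X\deg X'$ whenever $Z\subset XX'$,
\item[$(ii)$] $\deg X=1$ if and only if the centralizer $\{g\mid gX\cong Xg\}$ has countable index in $G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call a subgroup of $G\times G$ a {\em correspondence} if both its projections have finite kernel and an image of countable index. A subgroup of a correspondence $S$ is a correspondence if and only if it has countable index in $S$. So, we obtain an equivalence relation by declaring $S\sim S'$ if $S\cap S'$ is a correspondence. Composition of relations preserves correspondences and respects $\sim$. The composite of $S$ with its transpose contains the diagonal of a subgroup of countable index. Hence the equivalence classes form a group $\Gamma$, whose unit is the class of the diagonal.

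For simple $X$, set
\[
 S_X=\{(g,g')\mid gX\cong Xg'\}.
\]
The kernels of its projections consist of summands of $\ol XX$ and $X\ol X$, so they are finite. The images are the stabilizers of the orbits $XG$ and $GX$, so they have countable index. Let $\deg X$ be the class of $S_X$. Then (ii) holds by definition. The group $S_X\circ S_{X'}$ fixes the isomorphism class of $XX'$ and permutes its finitely many simple summands. If $Z$ is one of them, a subgroup of finite index lies in $S_Z$. This proves (i).
\end{proof}

\begin{Proposition}\label{prop:finite}
There are a Q-system $A$, with $G_A$ not small, and a simple $Y\in\mC(A,1)$ such that
\[
 Y\ol Y\cong\bigoplus_{h\in H}h
\]
for a finite subgroup $H\subset G_A$. No element $h\neq1$ of $H$ has a centralizer of countable index in $G_A$.
\end{Proposition}
\begin{proof}
Take $A'$ as in Proposition~\ref{prop:invertible} and any simple $Y'\in\mC(A',1)$. Apply Lemma~\ref{lem:degree} to $\mC(A',A')$, and let $Q$ be the part of $Y'\ol{Y'}$ of degree $1$. By Lemma~\ref{lem:factor}, we have
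\[
 Y'\cong UY,\qquad U\ol U\cong Q,
\]
with simple $U\in\mC(A',A)$ and $Y\in\mC(A,1)$ for some $A$.

A subgroup of countable index in $G_{A'}$ centralizes all the simple summands of $Q$. By (Q3), a subgroup of finite index in it preserves the isomorphism class of $Q$ as a Q-system. By (Q2), its elements lie in the image of the first projection of
\[
 R=\{(g',g)\in G_{A'}\times G_A\mid g'U\cong Ug\}.
\]
This image therefore has countable index in $G_{A'}$, and so it is not small. For $(g',g)\in R$, we have $g'\subset g'U\ol U\cong Ug\ol U$. Hence $U\cdot G_A\cdot\ol U$ is not small, and neither is $G_A$.

Next, we transport the degree. Let $W\in\Irr(A,A)$, and let $Z$ and $Z'$ be simple summands of $UW\ol U$. Then $W\subset\ol UZU$, so that $Z'\subset QZQ$ and $\deg Z'=\deg Z$. Call this common value $\deg W$. It satisfies Lemma~\ref{lem:degree}(i), because $UWW'\ol U\subset(UW\ol U)(UW'\ol U)$. If $N$ is the part of $Y\ol Y$ of degree $1$, then $UN\ol U$ is the part of $Y'\ol{Y'}$ of degree $1$, which is $U\ol U$. So, $d(N)=1$, and $N$ is the unit.

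Let $W$ be a simple summand of $Y\ol Y$. Since $\ol WW$ has degree $1$, we have
\[
 \End(WY)\cong\Hom(\ol WW,Y\ol Y)=\Hom(\ol WW,N)\cong\CC.
\]
So, $WY$ is simple. As $\Hom(WY,Y)\cong\Hom(W,Y\ol Y)$ is not zero, we get $WY\cong Y$. It follows that $W$ is invertible and has multiplicity one. Thus $Y\ol Y$ is the sum of the elements of the stabilizer $H$ of $Y$ in $G_A$.

Suppose that the centralizer of $h\in H$ has countable index. Then the pairs $(g',g)\in R$ with $gh=hg$ project onto a subgroup of countable index in $G_{A'}$. Conjugation by this subgroup fixes the isomorphism class of $Uh\ol U$, so a subgroup of finite index centralizes each simple summand. Hence $\deg h=1$. This means that $h\subset N$, and so $h=1$.
\end{proof}

\subsection{The Lie structure}
The following lemma is a variant of the topologization of definable groups in \cite{Pillay}.

\begin{Lemma}\label{lem:lie}
In the topological setting, let $G$ be a space with a regular group law. Assume that $G$ is a countable union of compact sets $K_j$ that embed in $\RR^n$, and contains an $n$-cell. Then $G$ has the structure of an $n$-dimensional Lie group, and the identity map between the two topologies is regular.
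\end{Lemma}
\begin{proof}
Apply Baire's theorem to the square of an $n$-cell. We obtain open balls $O$ and $O'$ in the cell such that multiplication is continuous on $O\times O'$, with values in a single $K=K_j$. Choose $a\in O$ and $b\in O'$, and replace $O$, $O'$, $K$ with $a^{-1}O$, $O'b^{-1}$, $a^{-1}Kb^{-1}$, carrying their topologies along. The three sets now contain $1$, their inclusions into $G$ are regular, and multiplication
\[
 O\times O'\longrightarrow K\subset\RR^n
\]
is continuous. By invariance of domain, the maps $v\mapsto uv$, $u\mapsto uv$ and $(u,v)\mapsto(u,uv)$ are open embeddings. In particular, $O$ and $O'$ are open neighbourhoods of $1$ in $K$, and inversion is continuous near $1$. So, a neighbourhood of $1$ in $K$ is a locally Euclidean local group.

The neighbourhoods of $1$ in $K$ generate a filter on $G$. The elements of $G$ that preserve it under conjugation form a subgroup, which contains such a neighbourhood. On this subgroup, the filter defines a Hausdorff group topology, agreeing with that of $K$ near $1$. A locally Euclidean group is a Lie group \cite{MZ}. Let $G^0$ be the identity component. It is a countable union of translates of a compact neighbourhood of $1$, so its inclusion into $G$ is regular.

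By Baire's theorem and invariance of domain, every coset of $G^0$ contains a non-empty open subset of $\RR^n$ lying in some $K_j$. Hence there are countably many cosets. For $g\in G$, the Borel subgroup $G^0\cap g^{-1}G^0g$ has countable index in the connected Lie group $G^0$, so it equals $G^0$. Thus $G^0$ is normal, and conjugation by $g$ is a Borel automorphism of $G^0$, hence smooth. So, the Lie structure extends to $G$ by translation.
\end{proof}

\subsection{The identity component}
Let $A$, $Y$ and $H$ be as in Proposition~\ref{prop:finite}, and set $\mD=\mC(A,A)$. By (Q2), the functor $X\mapsto YX\ol Y$ identifies $\mC$ with the orbifold of $\mD$ by $H$. Let $G\subset G_A$ be a subgroup of countable index containing $H$. The bimodules supported on $G$ correspond to the subcategory of $\mC$ generated by the objects $[g]=\ol YgY$, $g\in G$. This subcategory has countable index. Indeed, $\Irr(\mD)$ is a countable union of orbits $G\cdot W_i$, and every simple object of $\mC$ is a summand of some
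\[
 \ol YgW_iY\subset[g]\,\ol YW_iY.
\]

\begin{proof}[Proof of Theorem~{\rm\ref{thm:haar}}]
Take $G=G_A$, and let $\mu$ be a finite Haar measure for $\mC$. For $X\in\Irr(\mC)$, let $\nu_X$ be the uniform probability measure on the finite set of simple $A$-bimodules containing $X$. The Borel null sets of $\int\nu_X\,d\mu(X)$ are exactly the small Borel sets. So, this measure restricts to a non-zero quasi-invariant measure on the standard Borel group $G$. By the Mackey--Weil theorem \cite[Theorem~7.1]{Mackey}, such a group is second countable and locally compact, for a topology with the given Borel sets. The associator is Borel by Proposition~\ref{prop:regular}(i).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
The category $\mD$ is $n$-dimensional by Proposition~\ref{prop:regular}. The group $G_A$ is $\sigma$-compact and not small, so it contains an $n$-cell. By Lemma~\ref{lem:lie}, it is a Lie group of dimension $n$. Its associator is a Borel cocycle and therefore defines a Lie 2-group, as recalled in Construction~\ref{cons:group}. This proves (i).

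Let $G^0$ be the identity component of $G_A$, let $G=G^0H$, and let $\mG$ be the restriction of our Lie 2-group to $G$. No element $h\neq1$ of $H$ centralizes $G^0$, so $(\mG,H)$ is reduced. We have seen that $\mC^0=\mC(\mG,H)$ is a subcategory of countable index in $\mC$. It is Borel, since its set of simple objects is $\ol Y\cdot G\cdot Y$.

Call $g\in G$ {\em generic} if $H\cap gHg^{-1}=1$. The other elements lie in finitely many cosets of the centralizers of the elements $h\neq1$, and these have dimension less than $n$. By \eqref{eq:orbifold}, $[g]$ is simple for generic $g$.

Now let $\mP$ be any Borel tensor subcategory of countable index. There is a set $E$ of generic elements, of positive measure in $G$, such that all $[g]$ with $g\in E$ lie in one coset of $\mP$. Fix $g_0\in E$. For $g\in E$, the object
\[
 [g]\ol{[g_0]}\cong\bigoplus_{h\in H}[ghg_0^{-1}]
\]
has a non-zero summand in $\mP$. Outside a null set of $g$, all the terms on the right are simple. So, the Borel set $L=\{g\in G\mid[g]\in\mP\}$ has positive measure. By \eqref{eq:orbifold}, we have $L^{-1}=L$ and $LHL\subset L$. Hence $L$ is an open subgroup containing $H$. It follows that $L=G$ and $\mC^0\subset\mP$. This proves (ii).

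The last two paragraphs apply to the orbifold of any reduced pair, which is finite-dimensional by Proposition~\ref{prop:regular}. So, this orbifold is its own identity component. To recover the pair, consider
\[
 [g]\ol{[g]}\cong\ol YY\oplus\bigoplus_{h\neq1}[ghg^{-1}].
\]
For $h\neq1$, a given simple object occurs in $[ghg^{-1}]$ only if $ghg^{-1}$ lies in a given double coset of $H$, and this confines $g$ to finitely many cosets of the centralizer of $h$. Hence the summands of $\ol YY$ are exactly the simple objects that occur in $X\ol X$ for a non-small set of $X\in\Irr(\mC^0)$. For almost all $X$, namely for $X=[g]$ with $g$ generic, the part of $X\ol X$ that they span is the Q-system $\ol YY$. This describes $\ol YY$ in terms of $\mC^0$ alone. By (Q2), its category of bimodules is $\Hilb_\mG$, and we also recover the Q-system $Y\ol Y$, which encodes $H$ and the splitting. The bimodule $[g]$ and the isomorphisms expressing its products are Borel functions of the group elements. So, we recover the Borel structure of $G$, hence its Lie structure, together with the Borel cohomology class of $\omega$. This proves (iii).
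\end{proof}

\begin{Corollary}
The dimension $d(X)$ of a simple object of $\mC^0$ is an integer, at most $|H|$. Every fusion subcategory of $\mC^0$ is group-theoretical.
\end{Corollary}
\begin{proof}
The multiplicities in $YX\ol Y\in\Hilb_\mG$ are constant on the cosets of $H$. So, $d(X)=d(YX\ol Y)/|H|$ is an integer, and it is at most $d([g])=|H|$. A fusion subcategory is supported on a finite subgroup of $G$. It is therefore a subcategory of a group-theoretical category, and these are group-theoretical \cite[Section~8.8]{ENO}.
\end{proof}

For instance, the Fibonacci, Ising and Haagerup categories never lie in an identity component.

\section{Examples}\label{sec:examples}
\subsection{Dimension one}
For a reduced pair of dimension one, $G^0$ is $\RR$ or $U(1)$, the group $H$ is trivial or $\{\pm1\}$, and $G=G^0\rtimes H$. In these cases, $H^3(G;U(1))\cong H^4(BG;\ZZ)$. If $G^0=\RR$, only the zero class is trivial over $H$. If $G^0=U(1)$, the classes that are trivial over $H$ map isomorphically onto $H^4(BU(1);\ZZ)=\ZZ$. Indeed, $H^4(BO(2);\ZZ)$ is the sum of $\ZZ p_1$ and a copy of $\ZZ/2$ pulled back from $H$. Splittings are unique up to isomorphism, since $H^2(H;U(1))=0$. So, the identity component of a one-dimensional tensor category is one of
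\[
 \Hilb_\RR,\qquad \mC(\RR\rtimes\{\pm1\},\{\pm1\}),\qquad \Hilb_{\mU(1)_k},
\]
or one of the cosine categories of Section~\ref{sec:circle}.

\subsection{The Leech lattice}
Let $\mT$ be a categorical torus of positive rank, with underlying torus $T$. The involution of \cite[Section~6]{Ganter} gives a reduced pair $(\mT\rtimes\{\pm1\},\{\pm1\})$. Its orbifold is the category of equivariant objects in $\Hilb_\mT$. It has one simple object of dimension two for each free orbit in $T$, and two invertible objects over each point of $T[2]$. The invertible objects form the categorical fixed points $\mT^{\{\pm1\}}$ computed by Ganter. For the Leech lattice, we obtain a $24$-dimensional tensor category, equal to its identity component, whose group of invertible objects is the extraspecial group $2^{1+24}$. By Theorem~\ref{thm:main}(iii), it determines the categorical Leech torus.

\subsection{The free group}\label{sec:free}
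Let $\mC$ be the category of finite-dimensional unitary representations of the free group on two generators. The argument of Proposition~\ref{prop:regular}(i) makes it regular. Here $\Irr(\mC)$ is a countable union of semialgebraic sets of unbounded dimension. There are uncountably many homomorphisms to $SU(2)$ with dense image that are pairwise non-conjugate in $SO(3)$. By Goursat's lemma, any $k$ of them have dense image in $SU(2)^k$, so that their tensor product is irreducible. If $\mP$ has countable index, then infinitely many of them, say $V_1,V_2,\dots$, lie in one coset. So, $\mP$ contains the simple objects
\[
 V_1\ol V_2\cdots V_{2k-1}\ol V_{2k}
\]
of dimension $4^k$. Hence no subcategory of countable index is the orbifold of a 2-group by a finite group.

\section{From compact categories to fusion categories}\label{sec:compact}
We keep the notation of Theorem~\ref{thm:main} and call $\mC$ {\em compact} if $G$ is compact and $\mC^0$ has finite index. The components other than $\mC^0$ need not come from a group. Weis \cite{Weis} constructs examples by combining a Lie 2-group with a Tambara--Yamagami category or a quantum group category. Our last result says that a Lie 2-group and a fusion category always suffice. For groups, it is the lemma of Borel and Serre \cite{BS} that some finite subgroup meets every component. The averaging in the proof is borrowed from the proof of Ocneanu rigidity in \cite{ENO}.

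\begin{Theorem}\label{thm:compact}
Let $\mC$ be compact. Then $\mD$ contains a fusion subcategory $\mF$ such that every simple object of $\mD$ is of the form $gX$ with $g\in G^0$ and $X\in\mF$. If $G^0$ is a torus, then $\mF$ can be chosen to contain any given finite subgroup of $G^0$.
\end{Theorem}
\begin{proof}
Let $C_1,\dots,C_l$ represent the cosets of $\mC^0$. Every simple object of $\mD$ is a summand of some $Y[g]C_i\ol Y\cong\bigoplus_hhgYC_i\ol Y$. So, $G^0$ has finitely many orbits on $\Irr(\mD)$.

We first reduce to a categorical torus. For $X\in\Irr(\mD)$, the Borel subgroup $S_X\cap(G^0\times G^0)$ projects onto both factors, since the images are Borel and have countable index. So, it is the graph of a Borel isomorphism between two quotients of $G^0$ by finite normal subgroups. Differentiating, we obtain a unique $\phi_X\in\Aut(\mathfrak g)$ with
\[
 \exp(\phi_X\xi)X\cong X\exp(\xi),\qquad\xi\in\mathfrak g.
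\]
The one-parameter group $(\exp(s\phi_X\phi_{X'}\xi),\exp(s\xi))$ permutes the simple summands of $XX'$. Being divisible, it fixes them. So, $\phi_Z=\phi_X\phi_{X'}$ for $Z\subset XX'$. Also, $\phi_g=\Ad_g$ for $g\in G^0$.

The group $\Aut([\mathfrak g,\mathfrak g])$ is the semidirect product of $\Ad(G^0)$ and a finite group $\Pi$ of diagram automorphisms. Let $I$ be the set of $X\in\Irr(\mD)$ such that $\phi_X$ acts on $[\mathfrak g,\mathfrak g]$ by an element of $\Pi$. It spans a tensor subcategory, and it meets each $G^0$-orbit in one orbit of the centre of $G^0$. Let $T=\mathfrak t/\Lambda$ be the identity component of this centre. Then $I$ consists of finitely many $T$-orbits, left and right orbits agree, and the stabilizers are finite. The restrictions $\phi_X|_{\mathfrak t}$, $X\in I$, form a finite group $\Phi$. It preserves $\Lambda_\QQ=\Lambda\otimes\QQ$, since $\exp(\phi_X\lambda)$ stabilizes $X$ for $\lambda\in\Lambda$. So, $\Phi$ acts on the rational vector space $\mathsf V=\mathfrak t/\Lambda_\QQ$. Write $t\mapsto\langle t\rangle$ for the map $T\to\mathsf V$, whose kernel is the torsion of $T$.

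We claim that there is a map $F\colon I\to\mathsf V$ with
\begin{equation}\label{eq:F}
 F(t)=\langle t\rangle\quad\text{for }t\in T,\qquad F(X'')=F(X)+\phi_XF(X')\quad\text{for }X''\subset XX'.
\end{equation}
It suffices to find such a map with values in $\RR\otimes_\QQ\mathsf V$, and then to apply a $\QQ$-linear retraction $\RR\to\QQ$. Choose $f\colon I\to\mathsf V$ with $f(tZ)=\langle t\rangle+f(Z)$. Then $f(Zt)=f(Z)+\phi_Z\langle t\rangle$. If $T$ acts on a set $S$ with finite stabilizers $T_s$, and $u$ is an invariant function supported on finitely many orbits, we write
\[
 \int_Su=\sum_{s\in S/T}\frac{u(s)}{|T_s|}.
\]
This integral does not change when $u$ is summed along the fibres of an equivariant map between two such sets. We let $T$ act on the powers of $I$ by simultaneous right multiplication, and set
\begin{gather*}
 e_X(Z,Z')=\frac{d(Z)d(Z')}{d(X)}\dim\Hom(Z',XZ),\qquad \Delta=\int_Id(Z)^2,\\
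 F(X)=\frac1\Delta\int_{I\times I}e_X(Z,Z')\bigl(f(Z')-\phi_Xf(Z)\bigr).
\end{gather*}
The integrand is invariant, because $\phi_{Z'}=\phi_X\phi_Z$ on its support. Clearly, $F(t)=\langle t\rangle$.

Let $p\in\End(XX')$ be the projection onto one copy of $X''$. For $Z,Z',Z''\in I$, let $q'$ be the $Z'$-isotypic projection of $X'Z$ and $q''$ the $Z''$-isotypic projection of $XX'Z$. Using the categorical trace, define the invariant function
\[
 M(Z,Z',Z'')=\frac{d(Z)}{d(X'')}\Tr\bigl((p\otimes1_Z)(1_X\otimes q')q''\bigr).
\]
Its three marginals are
\begin{equation}\label{eq:marginals}
 \sum_{Z'}M=e_{X''}(Z,Z''),\qquad \sum_{Z''}M=e_{X'}(Z,Z'),\qquad \sum_ZM=e_X(Z',Z'').
\end{equation}
The first is immediate. The second holds because the partial trace of $q'$ over $Z$ is the scalar $\dim\Hom(Z',X'Z)\,d(Z')/d(X')$. For the third, write $q'=\sum ss^*$ with orthogonal isometries $s\colon Z'\to X'Z$. Under Frobenius reciprocity, these correspond to $\sqrt{d(Z')/d(Z)}$ times the adjoints of orthogonal isometries $Z\to\ol{X'}Z'$. As $Z$ varies, the ranges of the latter add up to $\ol{X'}Z'$. Hence
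\[
 \sum_Zd(Z)\sum_s(1_X\otimes s^*)(p\otimes1_Z)(1_X\otimes s)=d(Z')\,\Tr_{X'}(p)\otimes1_{Z'}=\frac{d(Z')d(X'')}{d(X)}\,1_{XZ'}.
\]
Multiplying with the $Z''$-isotypic projection of $XZ'$ and taking the trace gives the third marginal. Now integrate the identity
\[
 f(Z'')-\phi_{X''}f(Z)=\bigl(f(Z'')-\phi_Xf(Z')\bigr)+\phi_X\bigl(f(Z')-\phi_{X'}f(Z)\bigr)
\]
against $M$ over $I^3$. By \eqref{eq:marginals}, we obtain \eqref{eq:F}.

Since $F(tX)=\langle t\rangle+F(X)$, we can choose representatives $X_1=1,\dots,X_m$ of the $T$-orbits in $I$ with $F(X_i)=0$. By \eqref{eq:F}, $F$ also vanishes on the $\ol X_i$ and on the summands of the $X_iX_j$. So, each of these finitely many objects is of the form $\exp(\lambda)X_k$ with $\lambda\in\Lambda_\QQ$. Let $\Lambda'\subset\Lambda_\QQ$ be any $\Phi$-invariant lattice containing $\Lambda$ and these $\lambda$. The finite set
\[
 \{\exp(\lambda)X_i\mid\lambda\in\Lambda',\ 1\leq i\leq m\}
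\]
is closed under duals and under summands of products, and it meets every $G^0$-orbit. It spans the required category $\mF$. The last statement follows by enlarging $\Lambda'$.
\end{proof}

\begin{Corollary}
The dimensions of all objects of a compact tensor category lie in a single cyclotomic field.
\end{Corollary}
\begin{proof}
We have $d(X)=d(YX\ol Y)/|H|$. By Theorem~\ref{thm:compact}, the numerator is the dimension of an object of $\mF$. Dimensions in a fusion category are cyclotomic integers \cite[Section~8]{ENO}.
\end{proof}

\end{document}
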